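\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\cover}{cover}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\Up}{U}
\DeclareMathOperator{\D}{D}
\let\leq\leqslant
\let\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=3pt,leftmargin=*}

\begin{document}

\title[Dimension, height, and excluded topological minors]{Tight bounds on dimension in terms of height for excluded topological minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every fixed $n\geq5$, the largest dimension of a poset of height at most $h$ whose cover graph has no subdivision of $K_n$ is $2^{\Theta(h^{\lfloor n/2\rfloor})}$.
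The best previous upper bound was doubly exponential in $h$, and the best previous lower bound was $2^{\Omega(h^{\lfloor (n-3)/2\rfloor})}$.
For the upper bound we build a clique subdivision whose branch vertices come from two antichains, one moving up through the poset and one moving down.
The lower bound is an explicit construction, in which the dimension is forced by a standard example.
\end{abstract}

\maketitle

\section{Introduction}

We study how the dimension of a finite poset depends on its height when its cover graph is sparse.
The \emph{dimension} of a poset $P$, defined by Dushnik and Miller~\cite{DM41}, is the smallest number of linear orders whose intersection is $P$.
Height alone does not control it.
The \emph{standard example} $S_m$ consists of points $a_1,\ldots,a_m,b_1,\ldots,b_m$ whose only strict relations are $a_i<b_j$ for $i\neq j$; for $m\geq2$ it has height $2$ and dimension $m$.

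Let $d_n(h)$ be the largest dimension of a poset of height at most $h$ whose cover graph does not have $K_n$ as a topological minor.
Walczak~\cite{Wal17} proved that $d_n(h)$ is finite, and Micek and Wiechert~\cite{MW17} found a direct proof with an explicit bound.
We show that for every fixed $n\geq5$,
\[
 d_n(h)=2^{\Theta\left(h^{\lfloor n/2\rfloor}\right)}.
\]
Both inequalities are new.
The upper bound is our main result.

\begin{theorem}\label{thm:upper}
Let $n\geq5$, $h\geq1$, and $s=\lfloor n/2\rfloor-1$.
If $P$ has height at most $h$ and $K_n$ is not a topological minor of its cover graph, then
\[
 \dim(P)\leq n^{108\,nh\binom{h+s}{s}}.
\]
\end{theorem}

Bounds of this kind go back to F\"uredi and Kahn~\cite{FK86}, whose work gives dimension $2^{O(h)}$ for cover graphs of bounded degree.
Kelly~\cite{Kel81} showed that posets with planar cover graphs have unbounded dimension, and Streib and Trotter~\cite{ST14} bounded their dimension in terms of height; that bound is now polynomial~\cite{KMT19}.
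Bounds in terms of height followed for cover graphs of bounded treewidth~\cite{JMMTWW16}, for excluded topological minors~\cite{Wal17,MW17}, and for classes of bounded expansion~\cite{JMW18}.

For fixed $n$, the argument of Micek and Wiechert gives $d_n(h)\leq 2^{2^{O(h^{n+1})}}$.
The strongest earlier estimates that we know of are due to Joret, Micek, Ossona de Mendez, and Wiechert~\cite{JMOW19}.
They proved $\dim(P)\leq4^{c}$, where $c$ is the weak $(3h-3)$-coloring number of the cover graph.
This improves the bound on $d_n(h)$ but leaves it doubly exponential, which is inherent in the estimate: $c$ can be exponential in $h$ even for cubic graphs.
Their theorem also gives $2^{O(h^{n-1})}$ for cover graphs with no $K_n$ minor, and $2^{O(h^t)}$ for cover graphs of treewidth $t\geq3$.
Theorem~\ref{thm:upper} lowers these two bounds to $2^{O(h^{\lfloor n/2\rfloor})}$ and $2^{O(h^{\lfloor t/2\rfloor+1})}$, since graphs of treewidth $t$ have no $K_{t+2}$ minor.

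In the other direction, the same paper constructs posets of height at most $h$ and dimension $2^{\Omega(h^{\lfloor(t-1)/2\rfloor})}$ with cover graphs of treewidth at most $t$.
Hence $d_n(h)\geq2^{\Omega(h^{\lfloor(n-3)/2\rfloor})}$.
Our second theorem raises the power of $h$ by one for odd $n$ and by two for even $n$, and so matches Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
Let $n\geq5$ and $h\geq n^2$.
There is a poset of height at most $h$ whose cover graph does not have $K_n$ as a topological minor and which contains $S_m$, where
\[
 \log_2 m=\left\lfloor 2h/n^2\right\rfloor^{\lfloor n/2\rfloor}.
\]
\end{theorem}

The condition $n\geq5$ is necessary here.
Graphs with no subdivision of $K_4$ have treewidth at most $2$, and for such cover graphs the dimension is bounded by an absolute constant~\cite{JMTWW17}.

The proof of Theorem~\ref{thm:upper} starts from the method of Micek and Wiechert~\cite{MW17}, who repeatedly shrink a set of incomparable pairs and measure progress lexicographically.
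From~\cite{JMOW19} we take the formulation of this method with antichains, and a lemma that supplies new points for them.
Both papers need a family of size $\binom n2^{h^n}$ on one side of the pairs, and then look for branch vertices elsewhere.
Our main new observation is that the points of the antichains can serve as the branch vertices themselves, and that both sides can contribute to one subdivision.
Antichains of size $\lceil n/2\rceil$ then suffice.
For odd $n$, an application of Menger's theorem finds one further branch vertex and brings the size down to $\lfloor n/2\rfloor$.
Unlike~\cite{MW17}, we do use a decomposition theorem, though only to estimate weak coloring numbers.

For excluded minors, the powers of $h$ in the upper and lower bounds now differ by at most two.
We leave this gap open.

\begin{problem}
Fix $n\geq5$.
Does every poset $P$ of height $h$ whose cover graph has no $K_n$ minor satisfy $\log\dim(P)\leq h^{\lfloor(n-3)/2\rfloor+o(1)}$?
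\end{problem}

Section~\ref{sec:prelim} contains the notation, the results that we quote, and the lemmas, including the one that routes the paths of the subdivision.
Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$.
A \emph{subdivision of $K_n$} in a graph consists of $n$ \emph{branch vertices} and one path between each two of them, such that no interior vertex of one of these paths lies on another.
If there is one, then $K_n$ is a \emph{topological minor} of the graph.

Let $P$ be a poset.
Its \emph{cover graph} $\cover(P)$ has an edge $xy$ whenever $x<y$ and no point lies strictly between $x$ and $y$.
A path in $\cover(P)$ is \emph{directed} if its points increase along it; a single point counts as a directed path.
Thus $x\leq y$ exactly when there is a directed path from $x$ to $y$.
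The \emph{height} of $P$ is the largest size of a chain, and $\height(x)$ is the largest size of a chain with top point $x$.
For $S\subseteq P$, let $\D(S)$ be the set of points that are at most some point of $S$, and let $\Up(S)$ be the set of points that are at least some point of $S$.
We omit braces around single points.

Let $\Inc(P)$ be the set of ordered pairs of incomparable points.
A set $I\subseteq\Inc(P)$ is \emph{reversible} if some linear extension of $P$ puts $b$ below $a$ for all $(a,b)\in I$.
Trotter and Moore~\cite{TM77} showed that this holds if and only if $I$ contains no \emph{alternating cycle}, that is, no pairs $(a_1,b_1),\ldots,(a_r,b_r)$ with $r\geq2$ and $a_i\leq b_{i+1}$ for all $i$ modulo $r$.
Let $\dim(I)$ be the least number of reversible sets with union $I$, so that $\dim(\emptyset)=0$.
This function is monotone and subadditive, and it has the same value in every subposet containing the pairs of $I$.
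Unless $P$ is a chain, $\dim(P)=\dim(\Inc(P))$.
For a point $p$ we put
\[
 I^p=\{(a,b)\in I\mid p\leq b\}\qquad\text{and}\qquad I_p=\{(a,b)\in I\mid a\leq p\}.
\]
Reversing the order of $P$ and swapping the entries of all pairs exchanges these two operations.
The word \emph{dual} refers to this symmetry.

The first lemma will bound the number of steps in our procedure.
It is the lexicographic count of~\cite{MW17}, in the form used in~\cite{JMOW19}.

\begin{lemma}\label{lem:count}
Let $P$ have height at most $h$, and let $Z_1,\ldots,Z_m$ be sets of at most $s$ points each, with $\D(Z_1)\subsetneq\cdots\subsetneq\D(Z_m)$.
Then $m\leq\binom{h+s}{s}$.
\end{lemma}

\begin{proof}
Keeping only its maximal points, we may assume that each $Z_i$ is an antichain.
List the heights of its points in non-increasing order, and append zeros to get a sequence of length $s$.
There are $\binom{h+s}{s}$ non-increasing sequences of length $s$ with entries in $\{0,\ldots,h\}$.

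The set $Z_{i+1}-Z_i$ is non-empty.
Every point of $Z_i-Z_{i+1}$ is strictly below a point of $Z_{i+1}$, and that point is outside the antichain $Z_i$.
So the largest height in $Z_{i+1}-Z_i$ exceeds all heights in $Z_i-Z_{i+1}$.
It follows that the sequences increase strictly in the lexicographic order.
\end{proof}

Next we need the weak coloring numbers of Kierstead and Yang~\cite{KY03}.
Given a linear ordering of the vertices of a graph $G$, a vertex $u$ is \emph{weakly $r$-reachable} from $v$ if there is a path from $v$ to $u$ with at most $r$ edges on which $u$ is the earliest vertex in the ordering.
The number $\wcol_r(G)$ is the least $c$ such that, for some ordering, at most $c$ vertices are weakly $r$-reachable from each vertex.

In a tree-decomposition, an \emph{adhesion set} is the intersection of the bags of two adjacent nodes.
The \emph{torso} of a node is the graph induced by its bag, with the adhesion sets at that node turned into cliques.
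We quote three results.
The second is an explicit form of a theorem of Grohe and Marx~\cite{GM15}.

\begin{lemma}[Joret et al.~{\cite[Section~2]{JMOW19}}]\label{lem:JMOW}
Let $P$ have height at most $h$, let $c\geq\wcol_{4h-4}(\cover(P))$, and let $I\subseteq\Inc(P)$ satisfy $\dim(I)\geq4c$.
Then $\dim(I^q)\geq\dim(I)/c-2$ for some $q\in P$.
\end{lemma}

\begin{theorem}[Erde and Wei{\ss}auer~{\cite[Theorem~4]{EW19}}]\label{thm:EW}
A graph with no subdivision of $K_n$ has a tree-decomposition in which all adhesion sets have size less than $n^2$, and each torso either has fewer than $n^2$ vertices of degree at least $2n^4$, or has no $K_{2n^2}$ minor.
\end{theorem}

\begin{theorem}[van den Heuvel et al.~{\cite[Theorem~1.4]{HOQRS17}}]\label{thm:HOQRS}
If $t\geq4$ and $G$ has no $K_t$ minor, then $\wcol_r(G)\leq\binom{r+t-2}{t-2}(t-3)(2r+1)$.
\end{theorem}

The last two results combine into a bound of the form $2^{O(r)}$; a bound of $2^{O(r\log r)}$ would cost us a factor $\log h$ in the exponent.
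Lifting a parameter from the torsos to the whole graph is a familiar step (see~\cite{DFMS} for centered colorings), and we include the details.

\begin{lemma}\label{lem:wcol}
If $n\geq5$ and $G$ has no subdivision of $K_n$, then $\wcol_r(G)\leq n^{8r}$ for all $r\geq1$.
\end{lemma}

\begin{proof}
Take a tree-decomposition as in Theorem~\ref{thm:EW}.
We first check that every torso has weak $r$-coloring number at most $(12n^4)^r$.
In a torso of the first kind, put the vertices of degree at least $2n^4$ at the start of the ordering.
Any other vertex can be weakly reached only along a path that avoids them, which gives the bound $n^2+(2n^4)^r$.
For a torso of the second kind, Theorem~\ref{thm:HOQRS} gives at most $(2n^2)^r\cdot2n^2\cdot3^r\leq(12n^4)^r$.
Fix a witnessing ordering of each torso.

Root the tree.
For a vertex $v$, let $\tau(v)$ be the node closest to the root whose bag contains $v$.
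For a node $t$, let $V_t$ be the set of vertices $v$ such that $\tau(v)$ is $t$ or a descendant of $t$.
Let $A_t$ be the adhesion set between $t$ and its parent, taken to be empty for the root.
Every edge leaving $V_t$ ends in $A_t$.
Order the nodes so that ancestors come before their descendants.
Order the vertices of $G$ according to $\tau$, breaking ties among the vertices with $\tau(v)=t$ by the ordering of the torso of $t$.

Suppose that $u$ is weakly $r$-reachable from $v$ along a path $R$, and let $t=\tau(u)$.
The vertices of $A_t$ precede $u$, so $R$ avoids $A_t$ and lies in $V_t$.
Set $v_0=v$.
As long as $\tau(v_i)\neq t$, we have $u\notin V_{\tau(v_i)}$, so there is a vertex $v_{i+1}\in A_{\tau(v_i)}$ further along $R$.
After at most $r$ steps we arrive at a vertex $z$ of $R$ with $\tau(z)=t$.
Given $v$, there are at most $\sum_{j=0}^r(n^2-1)^j\leq n^{2r}$ possibilities for $z$.

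Consider the vertices of $R$ from $z$ to $u$ that lie in the bag of $t$.
They form a path in the torso of $t$.
None of them is in $A_t$, so they are ordered in $G$ as they are in the torso.
Hence $u$ is weakly $r$-reachable from $z$ in the torso of $\tau(z)$.
Altogether there are at most $n^{2r}(12n^4)^r\leq n^{8r}$ possibilities for $u$.
\end{proof}

For the rest of this section, let $n\geq5$ and $h\geq2$, and let $P$ be a poset of height at most $h$ whose cover graph has no subdivision of $K_n$.

\begin{lemma}\label{lem:new-point}
Let $I\subseteq\Inc(P)$ with $\dim(I)\geq n^{32h}$.
Then there is a point $q$ such that $I^q\neq I$ and $\dim(I^q)\geq\dim(I)/n^{32h}$.
\end{lemma}

\begin{proof}
Let $A$ be the set of first entries of pairs in $I$, and let $J=\{(a,b)\in I\mid b\in\Up(A)\}$.
No pair of $I-J$ lies on an alternating cycle in $I$.
As $\dim(I)\geq2$, this implies $\dim(J)=\dim(I)$.
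The cover graph of the subposet $\Up(A)$ is a subgraph of $\cover(P)$.
By Lemma~\ref{lem:wcol}, we may apply Lemma~\ref{lem:JMOW} to this subposet and to $J$, with $c=n^{32h-32}$.
We get $q\in\Up(A)$ such that
\[
 \dim(I^q)\geq\dim(I)/c-2\geq\dim(I)/(2c)\geq\dim(I)/n^{32h}.
\]
Some pair $(a,b)\in I$ has $a\leq q$.
Then $q\not\leq b$, so this pair is not in $I^q$.
\end{proof}

We now define the objects that the proof of Theorem~\ref{thm:upper} works with.
A \emph{configuration} is a triple $(I,X,Y)$, where $I\subseteq\Inc(P)$ is non-empty, $X$ and $Y$ are antichains (possibly empty), and
\[
 x\leq b\quad\text{and}\quad a\leq y\qquad\text{for all $(a,b)\in I$, each $x\in X$, and each $y\in Y$.}
\]
In other words, $I^x=I$ for every $x\in X$, and $I_y=I$ for every $y\in Y$.
A relation $y\leq x$ with $x\in X$ and $y\in Y$ would give $a\leq b$, so
\begin{equation}\label{eq:disjoint}
 \D(X)\cap\Up(Y)=\emptyset.
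\end{equation}
The configuration is \emph{large} if $\dim(I)>2^{2n^2h+1}$.
It is \emph{stable} if
\begin{enumerate}
 \item $\dim(I^p)\leq\dim(I)/n^4$ for every $p$ strictly above some point of $X$, and
 \item $\dim(I_p)\leq\dim(I)/n^4$ for every $p$ strictly below some point of $Y$.
\end{enumerate}

The next lemma is the heart of the proof.
It joins any two points of $X\cup Y$ while avoiding a bounded number of chains.
The new path is again covered by a few chains, so the lemma can be applied repeatedly.
Counting chains instead of points is what allows the factor $n^4$ above to be independent of $h$.

\begin{lemma}\label{lem:route}
Let $(I,X,Y)$ be a large stable configuration, let $u,v\in X\cup Y$ be distinct, and let $Z$ be a union of at most $2n^2$ chains of $P$.
Then $\cover(P)$ has a path from $u$ to $v$ that has no interior vertex in $Z$ and whose vertex set is a union of at most three chains.
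\end{lemma}

\begin{proof}
For each $w\in\{u,v\}$ and each of the chains $C$ that make up $Z$, we discard some pairs from $I$.
If $w\in X$ and $C$ has a point strictly above $w$, we take the least such point $p$ and discard $I^p$.
If $w\in Y$ and $C$ has a point strictly below $w$, we take the greatest such point $p$ and discard $I_p$.
Let $J$ be the set of remaining pairs.
By stability and subadditivity,
\[
 \dim(J)\geq\Bigl(1-\frac{4n^2}{n^4}\Bigr)\dim(I)\geq\frac{\dim(I)}2>2^{2n^2h}\geq2^{|Z|}.
\]
For every $(a,b)\in J$ and $w\in\{u,v\}$, the choice of the discarded sets ensures that
\begin{equation}\label{eq:clean}
\begin{aligned}
 &\text{if $w\in X$, then no $z\in Z$ satisfies $w<z\leq b$;}\\
 &\text{if $w\in Y$, then no $z\in Z$ satisfies $a\leq z<w$.}
\end{aligned}
\end{equation}

It suffices to find at most three directed paths whose union is connected, contains $u$ and $v$, and avoids $Z-\{u,v\}$.
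If $u,v\in X$, pick any $(a,b)\in J$ and take directed paths from $u$ to $b$ and from $v$ to $b$.
These are as required by~\eqref{eq:clean}.
The case $u,v\in Y$ is dual.

Suppose finally that $u\in X$ and $v\in Y$.
Partition the pairs $(a,b)\in J$ according to the set $Z\cap\D(b)$.
There are at most $2^{|Z|}$ classes, so one of them is not reversible and contains an alternating cycle.
Thus there are $(a,b),(a',b')\in J$ with
\[
 a\leq b'\qquad\text{and}\qquad Z\cap\D(b)=Z\cap\D(b').
\]
Take directed paths from $u$ to $b'$, from $a$ to $b'$, and from $a$ to $v$.
The first and the third avoid $Z-\{u,v\}$ by~\eqref{eq:clean}.
A point $z\in Z$ on the second would lie in $\D(b')$, hence in $\D(b)$, and would give $a\leq z\leq b$.
As $a$ and $b$ are incomparable, the second path avoids $Z$.
\end{proof}

\begin{lemma}\label{lem:size}
Every large stable configuration $(I,X,Y)$ has $|X|+|Y|\leq n-1$.
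\end{lemma}

\begin{proof}
Otherwise, by~\eqref{eq:disjoint}, we can choose $n$ distinct points in $X\cup Y$.
Join each two of them in turn by Lemma~\ref{lem:route}, with $Z$ consisting of the $n$ points and all paths found so far.
This set is always a union of at most $n+3\binom n2\leq2n^2$ chains.
The result is a subdivision of $K_n$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The argument is by contradiction and has two phases.
In the first, large dimension lets us build a long sequence of large stable configurations, along which both $\D(X)$ and $\Up(Y)$ grow strictly.
For fixed $n$, the sequence has $O(h^s)$ terms, and each step divides the dimension by at most $2^{O(h)}$.
In the second phase we find two consecutive configurations whose antichains are linked by many disjoint paths, and we use them to build a subdivision of $K_n$.

Antichains have dimension at most $2$, so we assume $h\geq2$.
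Let $P$ be as in the theorem, and put
\[
 M=\binom{h+s}{s},\qquad L=4M+1,\qquad F=n^{18nh}.
\]
Suppose that the theorem fails for $P$, that is, $\dim(P)>F^{6M}$.
We construct configurations $(I_i,X_i,Y_i)$ for $i=0,\ldots,L$ with the following invariants:
\begin{enumerate}[label=\textup{(\alph*)}]
 \item\label{inv:dim} $\dim(I_i)>F^{6M-i}$,
 \item\label{inv:stable} $(I_i,X_i,Y_i)$ is stable,
 \item\label{inv:grow} $\D(X_{i-1})\subsetneq\D(X_i)$ and $\Up(Y_{i-1})\subsetneq\Up(Y_i)$, if $i\geq1$.
\end{enumerate}
We have $6M-L\geq M$ and $M\geq s+1\geq n/3$.
So~\ref{inv:dim} gives $\dim(I_i)>F^M\geq2^{6n^2h}$, and the configuration is large.
By Lemma~\ref{lem:size}, invariants~\ref{inv:dim} and~\ref{inv:stable} therefore imply
\begin{equation}\label{eq:size}
 |X_i|+|Y_i|\leq n-1.
\end{equation}

\subsection*{Phase 1: Building the configurations}

We use two operations on a configuration $(I,X,Y)$.
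If $p\notin\D(X)$ and $I^p\neq\emptyset$, then \emph{inserting $p$ into $X$} produces
\[
 \bigl(I^p,\ (X-\D(p))\cup\{p\},\ Y\bigr).
\]
This is again a configuration, and $\D(X)$ has been replaced by the strictly larger set $\D(X)\cup\D(p)$.
Dually, if $p\notin\Up(Y)$ and $I_p\neq\emptyset$, then \emph{inserting $p$ into $Y$} produces $(I_p,X,(Y-\Up(p))\cup\{p\})$.

The configuration $(I_0,X_0,Y_0)=(\Inc(P),\emptyset,\emptyset)$ satisfies the invariants.
For $i\in[L]$, we start from $(I_{i-1},X_{i-1},Y_{i-1})$ and carry out the following steps, where $(I,X,Y)$ always denotes the current configuration.
\begin{enumerate}[label=\textup{(S\arabic*)}]
 \item\label{step:X} Take the point $q$ given by Lemma~\ref{lem:new-point}.
 Since $I^q\neq I$, we have $q\notin\D(X)$.
 Insert $q$ into $X$.
 \item\label{step:Y} Take the point given by the dual of Lemma~\ref{lem:new-point}, and insert it into $Y$.
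 \item\label{step:stable} While the configuration is not stable, choose a point $p$ that violates condition~(i) or~(ii) of stability, and insert it into $X$ or $Y$, respectively.
\end{enumerate}
The insertions in~\ref{step:stable} are allowed: a point strictly above a member of the antichain $X$ is not in $\D(X)$, and dually for $Y$.
The outcome is $(I_i,X_i,Y_i)$.

\begin{claim}
These steps can be carried out, they terminate, and their outcome satisfies \ref{inv:dim}--\ref{inv:grow}.
\end{claim}

\begin{proof}
We start with $\dim(I)>F\geq n^{64h}$.
Hence Lemma~\ref{lem:new-point} applies in both~\ref{step:X} and~\ref{step:Y}, and together these steps divide $\dim(I)$ by at most $n^{64h}$.
They enlarge $\D(X)$ and $\Up(Y)$, and no insertion shrinks either set.
This gives~\ref{inv:grow}.

To count the insertions in~\ref{step:stable}, consider
\[
 \Phi=\sum_{x\in X}\bigl(h+1-\height(x)\bigr)+\sum_{y\in Y}\height(y).
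\]
Each term is an integer in $[h]$.
By~\eqref{eq:size} for $i-1$, there are at most $n+1$ terms when~\ref{step:stable} begins.
An insertion into $X$ during~\ref{step:stable} replaces one or more points by a single point strictly above them, and so decreases $\Phi$.
The same holds for an insertion into $Y$, where the new point is strictly below those it replaces.
Thus~\ref{step:stable} stops after at most $(n+1)h$ insertions, and then~\ref{inv:stable} holds.

Each of these insertions divides $\dim(I)$ by less than $n^4$.
As $n\geq5$, the total loss is a factor of at most
\[
 n^{64h+4(n+1)h}\leq n^{18nh}=F,
\]
which proves~\ref{inv:dim}.
\end{proof}

\subsection*{Phase 2: Finding the subdivision}

Call an index $i\in[L]$ \emph{narrow} if there is a set $W_i$ of at most $s$ points such that
\[
 \D(X_{i-1})\subseteq\D(W_i)\subseteq\D(X_i)\qquad\text{or}\qquad\Up(Y_{i-1})\subseteq\Up(W_i)\subseteq\Up(Y_i).
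\]

\begin{claim}
Some index in $[L]$ is not narrow.
\end{claim}

\begin{proof}
Otherwise one of the two alternatives holds for at least $2M+1$ indices.
By duality we may assume that it is the first.
If $i$ and $j$ are two of these indices and $j\geq i+2$, then~\ref{inv:grow} gives
\[
 \D(W_i)\subseteq\D(X_i)\subsetneq\D(X_{j-1})\subseteq\D(W_j).
\]
Taking every second one of these indices, we obtain $M+1$ strictly increasing sets $\D(W_i)$, contrary to Lemma~\ref{lem:count}.
\end{proof}

Fix an index $i$ that is not narrow.
Write $(I,X,Y)$ and $(I',X',Y')$ for the configurations with indices $i-1$ and $i$.
Each of $X,Y,X',Y'$ has at least $s+1=\lfloor n/2\rfloor$ points, since otherwise it could serve as $W_i$.
If $n$ is even, this contradicts~\eqref{eq:size} and we are done.
So $n=2s+3$, and~\eqref{eq:size} yields
\[
 |X|=|Y|=|X'|=|Y'|=s+1.
\]

\begin{claim}
There are $n-1$ pairwise disjoint directed paths in $\cover(P)$, of which $s+1$ go from $X$ to $X'$ and $s+1$ go from $Y'$ to $Y$.
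\end{claim}

\begin{proof}
All directed paths from $X$ to $X'$ lie in $\D(X')$.
If no $s+1$ of them are pairwise disjoint, then by Menger's theorem some set $W\subseteq\D(X')$ of at most $s$ points meets them all.
Since $X\subseteq\D(X')$, every point of $X$ starts such a path, and hence lies in $\D(W)$.
So $\D(X)\subseteq\D(W)\subseteq\D(X')$, and $i$ is narrow, a contradiction.
Dually, there are $s+1$ disjoint directed paths from $Y'$ to $Y$, and they lie in $\Up(Y')$.
The two families are disjoint from each other by~\eqref{eq:disjoint}.
\end{proof}

Let $V=X\cup Y$.
The paths of the claim match $V$ bijectively with $X'\cup Y'$.
For $w\in V$, let $R_w$ be the path with end $w$, and let $w'\in X'\cup Y'$ be the point matched with $w$; possibly $w'=w$.
By~\ref{inv:grow} we have $X\neq X'$, so $x'\neq x$ for some $x\in X$.
The only point of $V$ on $R_x$ is $x$, and therefore $x'\notin V$.
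The $n$ points of $V\cup\{x'\}$ will be the branch vertices.

We now add paths one at a time using Lemma~\ref{lem:route}.
Each time, $Z$ consists of all paths $R_w$ and all paths added so far, so it is a union of at most $n-1+3\binom n2\leq2n^2$ chains.
First, using the configuration $(I',X',Y')$, we join $x'$ to $w'$ for each $w\in V-\{x\}$.
Continuing along $R_w$ turns this into a path from $x'$ to $w$.
The points $x'$ and $x$ are already joined by $R_x$.
Then, using the configuration $(I,X,Y)$, we join each two points of $V$.

The paths $R_w$ are pairwise disjoint and contain all branch vertices.
The interior of each added path avoids them and the other added paths.
We have thus found a subdivision of $K_n$ in $\cover(P)$.
This contradiction proves Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We index the pairs of a standard example by words, and we make two words comparable through a gadget placed at their longest common prefix.
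Nesting standard examples along a deep tree with small separators is also the idea behind the construction for bounded treewidth in~\cite{JMOW19}.
Our gain comes from the fact that a vertex of degree at most $3$ cannot be a branch vertex.
We use such vertices to build gadgets that handle an alphabet of exponential size, and also to attach each pair of vertices of high degree to its gadget through only two edges.

Put
\[
 s=\lfloor n/2\rfloor-1,\qquad k=\lfloor2h/n^2\rfloor,\qquad N=2^k,\qquad L=k^s.
\]
Then $s\geq1$, $k\geq2$, and $2s+2\leq n$.
For $j\in[L-1]$, let $e(j)$ be the largest $e$ such that $k^e$ divides $j$, and define
\[
 f(j)=j+k^{e(j)}.
\]
This is a base-$k$ version of the update rule of Fenwick trees~\cite{Fen94}.
We have $0\leq e(j)\leq s-1$.
Also $j<f(j)\leq L$, because $k^{e(j)}$ divides both $j$ and $L$.

\begin{lemma}\label{lem:f}
For every $\ell\in[L]$,
\begin{enumerate}
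 \item\label{f:depth} at most $s(k-1)$ applications of $f$ lead from $\ell$ to $L$,
 \item\label{f:degree} at most $s$ numbers $j$ satisfy $f(j)=\ell$,
 \item\label{f:cut} at most $s-1$ numbers $j$ satisfy $j<\ell<f(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From any $j<L$ we reach a multiple of $k^{e(j)+1}$ in at most $k-1$ applications of $f$, which gives~\ref{f:depth}.
If $j<\ell\leq f(j)$, then $j$ is the largest multiple of $k^{e(j)}$ smaller than $\ell$, so $j$ is determined by $e(j)$.
This gives~\ref{f:degree}.
It also gives~\ref{f:cut}, since $j<\ell<f(j)$ rules out $e(j)=0$.
\end{proof}

We consider words over the alphabet $[N]$ of length at most $L$.
The prefix of length $j$ of a word $w$ is denoted by $w|j$, and every word is a prefix of itself.
We build a directed graph $H$.
For every non-empty word $w$ it has four vertices $\alpha_w,\beta_w,x_w,y_w$, of which $x_w$ and $y_w$ are called \emph{terminals}.
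The remaining vertices and the arcs are as follows.

For every word $u$ of length less than $L$, including the empty word, there is a \emph{gadget} $\Gamma_u$.
It contains, for each $i\in[N]$, a complete binary tree of depth $k$ directed away from its root $\alpha_{ui}$, and a complete binary tree of depth $k$ directed towards its root $\beta_{ui}$.
The trees are disjoint, all their vertices except the roots are new, and the leaves of each tree are numbered by $[N]$.
For all $i\neq j$ in $[N]$, an arc goes from leaf $j$ of the tree of $\alpha_{ui}$ to leaf $i$ of the tree of $\beta_{uj}$.
Thus
\begin{equation}\label{eq:gadget}
 \text{$\Gamma_u$ has a directed path from $\alpha_{ui}$ to $\beta_{uj}$ if and only if $i\neq j$.}
\end{equation}

For every word $w$ of length $\ell\geq1$, let $j_1,\ldots,j_r$ be the numbers that $f$ maps to $\ell$, where possibly $r=0$.
We add the two \emph{stems} of $w$, which are directed paths
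\[
 \beta_w\to p_{w,1}\to\cdots\to p_{w,r}\to x_w
 \qquad\text{and}\qquad
 y_w\to q_{w,1}\to\cdots\to q_{w,r}\to\alpha_w
\]
with new interior vertices.
For each $t\in[r]$ we also add the arcs
\[
 x_{w|j_t}\to p_{w,t}\qquad\text{and}\qquad q_{w,t}\to y_{w|j_t}.
\]

The vertices $y_w$ and $q_{w,t}$ form the \emph{lower part} of $H$, and the vertices $x_w$ and $p_{w,t}$ form the \emph{upper part}.
No arc enters the lower part, no arc leaves the upper part, and no arc joins two different gadgets.
An arc within the upper part either follows a stem, or passes from a word of some length $j$ to an extension of it of length $f(j)$.
The same holds in the lower part with all arcs reversed.
Hence $H$ is acyclic.
Let $P$ be the poset on its vertices in which $u\leq v$ if $H$ has a directed path from $u$ to $v$.
Every edge of $\cover(P)$ is an edge of the underlying undirected graph $G$ of $H$.

\begin{claim}
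The height of $P$ is at most $h$.
\end{claim}

\begin{proof}
Every chain of $P$ lies on a directed path in $H$.
Such a path meets at most one gadget, in at most $2k+2$ vertices.
By Lemma~\ref{lem:f}\ref{f:depth}, it visits at most $s(k-1)+1\leq sk$ stems in the upper part.
By Lemma~\ref{lem:f}\ref{f:degree}, each stem has at most $s+1$ vertices in that part.
The same bounds hold in the lower part.
So the height is at most
\[
 2sk(s+1)+2k+2\leq2(s+1)^2k\leq n^2k/2\leq h.\qedhere
\]
\end{proof}

\begin{claim}
The terminals of the words of length $L$ induce a copy of $S_{N^L}$ in $P$.
\end{claim}

\begin{proof}
Let $w$ and $w'$ have length $L$.
No arc enters $y_w$ and no arc leaves $x_{w'}$, so these points are minimal and maximal, respectively.

We have $\beta_v\leq x_{w'}$ if and only if $v$ is a prefix of $w'$.
Indeed, a directed path in the upper part can only extend the current word.
Conversely, if $v=w'|j$, then there is a directed path from $\beta_v$ through $x_{w'|j},x_{w'|f(j)},x_{w'|f(f(j))},\ldots$ to $x_{w'}$.
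In the same way, $y_w\leq\alpha_v$ if and only if $v$ is a prefix of $w$.

A directed path from $y_w$ to $x_{w'}$ must cross exactly one gadget $\Gamma_u$, entering it at some $\alpha_{ui}$ and leaving it at some $\beta_{uj}$.
By~\eqref{eq:gadget}, such a path exists if and only if there are a word $u$ and letters $i\neq j$ such that $ui$ is a prefix of $w$ and $uj$ is a prefix of $w'$.
This is the case exactly when $w\neq w'$.
\end{proof}

\begin{claim}
The graph $G$ has no subdivision of $K_n$.
\end{claim}

\begin{proof}
Suppose that it has one.
All vertices other than terminals have degree at most $3$ in $G$.
Since $n\geq5$, every branch vertex is a terminal.
Choose a longest word $w$ such that $x_w$ or $y_w$ is a branch vertex, and let $\ell$ be its length.
Let $C$ consist of $x_w$ and $y_w$, the vertices of all gadgets $\Gamma_u$ such that $w$ is a prefix of $u$, and the vertices of the stems of all words that properly extend $w$.
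By the choice of $w$, the set $C$ contains one or two branch vertices.

Let $B$ be the set of vertices outside $C$ that have a neighbor in $C$.
By construction, every vertex of $B$ is of one of two kinds:
\begin{enumerate}
 \item the neighbor of $x_w$ or of $y_w$ on a stem of $w$, which is not a terminal;
 \item a terminal $x_{w|j}$ or $y_{w|j}$ with $j<\ell<f(j)$.
\end{enumerate}
There are two vertices of the first kind, and by Lemma~\ref{lem:f}\ref{f:cut} at most $2s-2$ of the second.
Hence $|B|\leq2s\leq n-2$, and $B\cup C$ contains at most $2s<n$ branch vertices.
So $B$ separates a branch vertex in $C$ from a branch vertex outside $B\cup C$.
This is impossible, because any two branch vertices of a subdivision of $K_n$ are joined by $n-1$ internally disjoint paths.
\end{proof}

Since $\log_2N^L=k^{s+1}=\lfloor2h/n^2\rfloor^{\lfloor n/2\rfloor}$, the three claims prove Theorem~\ref{thm:lower}.\qed

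\end{document}
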